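\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\p{\partial}
\def\e{\epsilon}
\def\ii{\sqrt{-1}}
\def\ddbar{\partial\bar\partial}
\def\tr{\operatorname{tr}}
\def\C{\mathbb{C}}
\def\aint{\mathop{\mathchoice{-\mkern-19mu\int}{-\mkern-16mu\int}%
{-\mkern-16mu\int}{-\mkern-16mu\int}}\nolimits}

\begin{document}

\title[Poincar\'e-Lelong equation]{Poincar\'e-Lelong equation via the mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21 (primary), 32Q15, 35J05 (secondary)}
\keywords{Poincar\'e-Lelong equation, Poisson equation, K\"ahler manifolds, mean value inequality}

\begin{abstract}
We give a short proof of the theorem of Ni and Tam on the Poincar\'e-Lelong
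equation over complete K\"ahler manifolds with nonnegative Ricci curvature and
nonnegative quadratic orthogonal bisectional curvature. The Hodge-Laplace heat
equation is replaced by one integration by parts and the mean value inequality
for subharmonic functions. We also prove the accompanying growth estimate,
whose statement needs a correction when the given form is not nonnegative.
\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e-Lelong equation $\ii\ddbar u=\rho$ asks for a global potential of
a closed real $(1,1)$-form $\rho$. Its study on complete noncompact K\"ahler
manifolds of nonnegative bisectional curvature goes back to Mok, Siu and Yau
\cite{MSY}, who assumed maximal volume growth and pointwise decay of $\rho$. Ni,
Shi and Tam \cite{NST}, and then Ni and Tam \cite{NT03}, replaced these
hypotheses by conditions on averages over balls, one of which still involved
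$\|\rho\|^2$. That condition was removed in \cite{NT13}.

To state the result, fix a point $o$ of the connected manifold $M$ and put
$r(x)=d(o,x)$. Let $V_x(s)$ be the volume of the geodesic ball $B_x(s)$. For a
continuous function $h$ write
$$
k_h(x,s)=\aint_{B_x(s)}|h|=\frac1{V_x(s)}\int_{B_x(s)}|h|,\qquad k_h(s)=k_h(o,s).
$$
A K\"ahler manifold has \emph{nonnegative quadratic orthogonal bisectional
curvature} if $\sum_{i,j}R_{i\bar ij\bar j}(a_i-a_j)^2\ge0$ for every unitary
frame and all real $a_1,\dots,a_n$.

\begin{thm}[Ni-Tam \cite{NT13}]\label{main}
Let $M$ be a complete noncompact K\"ahler manifold of complex dimension $n$ whose
Ricci curvature and quadratic orthogonal bisectional curvature are nonnegative.
If $\rho$ is a smooth closed real $(1,1)$-form with
\begin{equation}\label{decay}
\int_0^\infty k_{\|\rho\|}(s)\,ds<\infty,
\end{equation}
then $\ii\ddbar u=\rho$ for a smooth function $u$ on $M$.
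\end{thm}

The theorem in \cite{NT13} also asserts, with $k=k_{\|\rho\|}$, $r=r(x)$ and any
$0<\e<1$, that
\begin{equation}\label{bound}
\begin{split}
u(x)&\le\alpha_1r\int_{2r}^\infty k(s)\,ds+\beta_1\int_0^{2r}sk(s)\,ds,\\
u(x)&\ge\beta_3\int_0^{2r}sk(s)\,ds-\alpha_2r\int_{2r}^\infty k(s)\,ds
-\beta_2\int_0^{\e r}sk(x,s)\,ds .
\end{split}
\end{equation}
The constants are positive and depend only on the dimension, except that
$\alpha_2$ depends also on $\e$. These inequalities come from \cite{NST}, where
they concern the Poisson equation with a nonnegative right-hand side. For
arbitrary $\rho$ and $k=k_{\|\rho\|}$ they are false as stated: each of them can
fail for every solution $u$, even on $\C$ (Remark \ref{examples}). We prove them
as stated when $\rho\ge0$, and in the following corrected form for all $\rho$.

\begin{thm}\label{growth}
The function $u$ in Theorem \ref{main} can be chosen so that the following hold
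for every $0<\e<1$.
\begin{itemize}
\item[(i)] If $\tr\rho\ge0$, then $u$ satisfies \eqref{bound} with
$k=k_{\tr\rho}$. If $\rho\ge0$, then it satisfies \eqref{bound} with
$k=k_{\|\rho\|}$.
\item[(ii)] In general $u=u_1-u_2$, where $u_1$ and $u_2$ satisfy \eqref{bound}
with $k=k_{(\tr\rho)_+}$ and $k=k_{(\tr\rho)_-}$ respectively. In particular, with
$k=k_{\|\rho\|}$,
$$
|u(x)|\le C(n,\e)\,r\int_{2r}^\infty k(s)\,ds
+C(n)\int_0^{2r}sk(s)\,ds+C(n)\int_0^{\e r}sk(x,s)\,ds .
$$
\end{itemize}
\end{thm}

The proof in \cite{NT13} constructs a solution of the Hodge-Laplace heat equation
by two successive approximations, and then shows through several maximum
principles that it stays closed. That flow has other uses (see \cite{LN}), but we
do not need it. We return to the scheme of \cite{MSY,NST}: solve the traced
equation, and show that $\sigma=\rho-\ii\ddbar u$ vanishes because
$\|\sigma\|^2$ is subharmonic. The obstacle to this scheme has been that an $L^2$
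bound for $\ddbar u$ requires an $L^2$ bound for $\rho$, which \eqref{decay} does
not give. Our observation is that no bound for $\ddbar u$ is needed. Since
$\sigma$ is coclosed, its local $L^2$ norm squared is controlled by
$\sup\|\sigma\|$ times the $L^1$ norms of $\rho$ and $\nabla u$. The mean value
inequality then absorbs the supremum.

Both devices are classical. Pairing a coclosed form with a cut-off primitive is
familiar from $L^2$ Hodge theory \cite{Gr}, and absorbing a supremum is how Li and
Schoen \cite{LS} lower the exponent in their mean value inequality. They are
combined in Section 2. The facts about the Poisson equation in Section 3 are
essentially those of \cite{NST}; see also \cite[Proposition 2.1]{NT13} and the
work of Fan cited there. We prove them directly from the standard heat kernel
bounds, without separating the parabolic and nonparabolic cases. Section 4
concludes the proof.

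Throughout, $m$ is the real dimension and $C,c$ are positive constants depending
only on $m$. We write $\Delta$ for the Laplace-Beltrami operator and
$\tr=\Lambda$ for contraction with the K\"ahler form, so that
$2\tr(\ii\ddbar u)=\Delta u$. A real $(1,1)$-form with eigenvalues $a_i$ has trace
$\sum a_i$ and squared norm $\sum a_i^2$. Volume comparison means the
Bishop-Gromov inequality $V_x(\lambda s)\le\lambda^mV_x(s)$ for $\lambda\ge1$.

\section{A criterion for solving the Poincar\'e-Lelong equation}

The following result reduces the problem to a first order estimate for the
Poisson equation.

\begin{thm}\label{criterion}
Let $M$ be as in Theorem \ref{main} and let $\rho$ be a smooth closed real
$(1,1)$-form. Suppose that $u$ is smooth, $\Delta u=2\tr\rho$, and
\begin{equation}\label{small}
\liminf_{R\to\infty}\ \aint_{B_o(R)}\Big(\|\rho\|+\frac{|\nabla u|}R\Big)=0 .
\end{equation}
Then $\ii\ddbar u=\rho$.
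\end{thm}

We use the mean value inequality of Li and Schoen \cite[Theorem 2.1]{LS}: if $v$
is a nonnegative subharmonic function on a complete manifold with nonnegative
Ricci curvature, then
\begin{equation}\label{mvi}
v(x)\le C\aint_{B_x(s)}v\qquad\text{for all $x$ and all $s>0$}.
\end{equation}

\begin{lma}\label{key}
Let $M^m$ be a complete noncompact Riemannian manifold with nonnegative Ricci
curvature, and let $\rho$ be a smooth $2$-form and $\theta$ a smooth $1$-form.
Suppose that $\sigma=\rho-d\theta$ is coclosed and that $\|\sigma\|^2$ is
subharmonic. Then for $R>0$ and $\phi=(1-r/R)_+$,
$$
S:=\max_M\,\phi^{m+1}\|\sigma\|\le C\aint_{B_o(R)}\Big(\|\rho\|+\frac{\|\theta\|}R\Big).
$$
\end{lma}

\begin{proof}
The form $\phi^{m+2}\theta$ is Lipschitz with compact support, so
$\int_M\langle\sigma,d(\phi^{m+2}\theta)\rangle=0$. As $\phi\le1$ and
$|\nabla\phi|\le1/R$,
\begin{equation}\label{parts}
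\begin{split}
\int_M\phi^{m+2}\|\sigma\|^2
&=\int_M\phi^{m+2}\langle\sigma,\rho\rangle
+(m+2)\int_M\phi^{m+1}\langle\sigma,d\phi\wedge\theta\rangle\\
&\le(m+2)\,S\int_{B_o(R)}\Big(\|\rho\|+\frac{\|\theta\|}R\Big).
\end{split}
\end{equation}
We may assume $S>0$. Let $S$ be attained at $x$ and put $\delta=\phi(x)>0$. On
$B_x(\delta R/2)$ we have $\phi\ge\delta/2$, and volume comparison gives
$V_o(R)\le V_x(2R)\le(4/\delta)^mV_x(\delta R/2)$. By \eqref{mvi},
\begin{equation}\label{absorb}
S^2=\delta^{2m+2}\|\sigma\|^2(x)
\le\frac{C\delta^{m+2}}{V_o(R)}\int_{B_x(\delta R/2)}\|\sigma\|^2
\le\frac C{V_o(R)}\int_M\phi^{m+2}\|\sigma\|^2 .
\end{equation}
Combine \eqref{parts} with \eqref{absorb} and divide by $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\theta=\frac{\ii}2(\bar\p-\p)u$, so that $d\theta=\ii\ddbar u$ and
$\|\theta\|=\frac12|\nabla u|$. The real $(1,1)$-form $\sigma=\rho-d\theta$
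satisfies $\p\sigma=\bar\p\sigma=0$ and $\Lambda\sigma=0$. The K\"ahler identities
$[\Lambda,\p]=\ii\,\bar\p^*$ and $[\Lambda,\bar\p]=-\ii\,\p^*$ show that it is
coclosed, hence harmonic. In a unitary frame in which $\sigma$ is diagonal, with
eigenvalues $a_i$, the classical Bochner formula for harmonic $(1,1)$-forms (cf.\
\cite{GK}) reads
\begin{align*}
\tfrac12\Delta\|\sigma\|^2
&=\|\nabla\sigma\|^2+2\sum_iR_{i\bar i}\,a_i^2-2\sum_{i,j}R_{i\bar ij\bar j}\,a_ia_j\\
&=\|\nabla\sigma\|^2+\sum_{i,j}R_{i\bar ij\bar j}(a_i-a_j)^2\ \ge\ 0 .
\end{align*}
Thus Lemma \ref{key} applies. At any fixed point $\phi\to1$ as $R\to\infty$, so
\eqref{small} gives $\sigma=0$.
\end{proof}

\section{Solution of the Poisson equation}

In this section $M^m$ is a complete noncompact Riemannian manifold with
nonnegative Ricci curvature, and $h$ is a continuous function such that $k=k_h$
satisfies $\int_0^\infty k(s)\,ds<\infty$. Let $H(x,y,t)$ be the heat kernel and
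$P_th(x)=\int_MH(x,y,t)h(y)\,dy$.

\begin{prop}\label{poisson}
The formula
$$
u_h(x)=\int_0^\infty\big(P_th(o)-P_th(x)\big)\,dt
$$
defines a $C^1$ function with $\Delta u_h=h$ in the sense of distributions.
Moreover:
\begin{itemize}
\item[(a)] $\displaystyle\aint_{B_o(R)}|\nabla u_h|\le C\int_R^\infty k(s)\,ds$
for all $R>0$;
\item[(b)] if $h\ge0$, then $u_h$ satisfies \eqref{bound} for every $0<\e<1$.
\end{itemize}
\end{prop}

We first compare averages over different balls, and then compare them with
$P_th$.

\begin{lma}\label{averages}
We have $k(s)\to0$ as $s\to\infty$. For all $s,R>0$,
\begin{align}
k(x,s)&\le2^m(1+R/s)^m\,k(s+R)\qquad\text{if } r(x)\le R,\label{shift}\\
\aint_{B_o(R)}k(x,s)\,dx&\le4^m\,k(s+R).\label{mean}
\end{align}
\end{lma}

\begin{proof}
The inclusions $B_x(s)\subset B_o(s+R)\subset B_x(2s+2R)$ and volume comparison
give \eqref{shift}. Taking $x=o$ and integrating over $0<R<s$, we get
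$sk(s)\le4^m\int_s^{2s}k\to0$. For $s\ge R$, \eqref{mean} follows from
\eqref{shift}. Let $s<R$. Since $V_y(s)\le2^mV_x(s)$ when $d(x,y)<s$, Fubini's
theorem gives
$$
\int_{B_o(R)}k(x,s)\,dx\le\int_{B_o(s+R)}|h(y)|\int_{B_y(s)}\frac{dx}{V_x(s)}\,dy
\le2^m\int_{B_o(s+R)}|h| .
$$
It remains to use $V_o(s+R)\le2^mV_o(R)$.
\end{proof}

Write $\xi=d(x,y)/\sqrt t$. The estimates of Li and Yau \cite{LY}, and the
gradient estimate in the form of \cite[Theorem 1.3]{SZ}, state that
\begin{equation}\label{kernel}
\frac{c\,e^{-\xi^2/3}}{V_x(\sqrt t)}\le H(x,y,t)\le\frac{C\,e^{-\xi^2/5}}{V_x(\sqrt t)},
\qquad \sqrt t\,|\nabla_xH|\le C(1+\xi^2)H .
\end{equation}
Since $\int_{B_o(s)}|h|=O(s^m)$, it follows that $P_th$ is well defined and may be
differentiated under the integral sign.

\begin{lma}\label{heat}
For $x\in M$, $t>0$ and $a\ge0$,
\begin{gather}
P_t|h|(x)+\sqrt t\,|\nabla P_th|(x)\le C\int_1^\infty k(x,\lambda\sqrt t)\,
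\frac{d\lambda}{\lambda^2},\label{point}\\
\int_{a^2}^\infty|\nabla P_th|(x)\,dt\le C\int_a^\infty k(x,s)\,ds,\label{tail}\\
c\int_0^ask(x,s)\,ds\le\int_0^{a^2}P_t|h|(x)\,dt
\le C\int_0^\infty\min(s,a)\,k(x,s)\,ds.\label{head}
\end{gather}
\end{lma}

\begin{proof}
By \eqref{kernel} and volume comparison,
$$
H+\sqrt t\,|\nabla_xH|\le\frac C{V_x(\sqrt t)}\int_{\max(1,\xi)}^\infty
\frac{d\lambda}{\lambda^{m+2}}
\le C\int_{\max(1,\xi)}^\infty\frac{d\lambda}{\lambda^2\,V_x(\lambda\sqrt t)} .
$$
Integrating against $|h(y)|\,dy$ gives \eqref{point}. Now integrate \eqref{point}
in $t$. For $\lambda\ge1$, the substitution $s=\lambda\sqrt t$ yields
\begin{align*}
\int_{a^2}^\infty k(x,\lambda\sqrt t)\,\frac{dt}{\sqrt t}
&=\frac2\lambda\int_{\lambda a}^\infty k(x,s)\,ds\le2\int_a^\infty k(x,s)\,ds,\\
\int_0^{a^2}k(x,\lambda\sqrt t)\,dt
&=\frac2{\lambda^2}\int_0^{\lambda a}sk(x,s)\,ds\le2\int_0^\infty\min(s,a)\,k(x,s)\,ds .
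\end{align*}
This proves \eqref{tail} and the upper bound in \eqref{head}. The lower bound
follows from $P_t|h|(x)\ge c\,k(x,\sqrt t)$, which is immediate from
\eqref{kernel}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poisson}]
Fix $R>0$. The function $s\mapsto\sup_{x\in B_o(R)}k(x,s)$ is at most
$\sup_{B_o(2R)}|h|$ for $s\le R$, and at most $4^mk(s+R)$ for $s\ge R$. So it is
bounded, integrable, and tends to $0$. Inserting it in \eqref{point}, we see that
$\sup_{B_o(R)}P_t|h|$ is bounded and tends to $0$ as $t\to\infty$, and, as in
\eqref{tail}, that $\int_0^\infty\sup_{B_o(R)}|\nabla P_th|\,dt<\infty$. Hence the
functions
$$
w_T=\int_0^T\big(P_th(o)-P_th\big)\,dt,
$$
which vanish at $o$, converge to $u_h$ in $C^1_{\rm loc}$ as $T\to\infty$. For
$\psi\in C_c^\infty(M)$, the symmetry of $H$ and the identity
$P_t\Delta\psi=\p_tP_t\psi$ give
$$
\int_Mw_T\,\Delta\psi=-\int_Mh\int_0^TP_t\Delta\psi\,dt=\int_M(h-P_Th)\,\psi .
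$$
Letting $T\to\infty$ we obtain $\Delta u_h=h$.

(a) By \eqref{tail} with $a=0$, we have
$|\nabla u_h|(x)\le C\int_0^\infty k(x,s)\,ds$. Average over $B_o(R)$ and apply
\eqref{mean}.

(b) At $x=o$ all terms vanish. Let $r=r(x)>0$, and put
$I=\int_0^{2r}sk(s)\,ds$ and $J=r\int_{2r}^\infty k(s)\,ds$. Write
$$
u_h(x)=A(o)-A(x)+E,\qquad A(z)=\int_0^{4r^2}P_th(z)\,dt,
$$
where $E$ is the contribution of $t\ge4r^2$. We use Lemma \ref{heat} with $a=2r$
and \eqref{shift} with $R=2r$. Integrating \eqref{tail} along a minimal geodesic
from $o$ to $x$ gives $|E|\le CJ$. From \eqref{head} we get
$cI\le A(o)\le C(I+J)$. Finally, $k(x,s)\le(6/\e)^mk(s+2r)$ for $s\ge\e r$, so
\eqref{head} also gives
$$
0\le A(x)\le C\int_0^{\e r}sk(x,s)\,ds+C\e^{-m}J .
$$
These three estimates add up to \eqref{bound}.
\end{proof}

\section{Solution of the Poincar\'e-Lelong equation}

\begin{proof}[Proof of Theorems \ref{main} and \ref{growth}]
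Let $h=2\tr\rho$. Since $|h|\le2\sqrt n\,\|\rho\|$, Proposition \ref{poisson}
applies, and $u=u_h$ is smooth by elliptic regularity. By part (a) and Lemma
\ref{averages},
$$
\aint_{B_o(R)}\Big(\|\rho\|+\frac{|\nabla u|}R\Big)
\le k_{\|\rho\|}(R)+\frac CR\int_R^\infty k_{\|\rho\|}(s)\,ds\longrightarrow0 .
$$
Theorem \ref{criterion} now gives $\ii\ddbar u=\rho$.

Statement (i) of Theorem \ref{growth} follows from part (b), since
$\|\rho\|\le\tr\rho\le\sqrt n\,\|\rho\|$ when $\rho\ge0$. For (ii), apply part (b)
to $u_1=u_{h_+}$ and $u_2=u_{h_-}$, and use $h_\pm\le2\sqrt n\,\|\rho\|$.
\end{proof}

We close with the examples which show that the correction in Theorem
\ref{growth} cannot be avoided. They play no part in the proof.

\begin{rem}\label{examples}
Take $k=k_{\|\rho\|}$ and $o=0$ in Euclidean space.

\emph{The lower bound in \eqref{bound} can fail.} On $\C^n$ let
$\rho=-\ii\ddbar\log(1+|z|^2)$. Then $\|\rho\|\le C(1+|z|^2)^{-1}$, and $k(s)$ is
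comparable to $s^{-2}$ for $s\ge1$, so \eqref{decay} holds. In the lower bound the
two negative terms stay bounded, while the positive term grows like $\log r$. A
solution obeying this bound would tend to $+\infty$ and so attain a minimum. This
is impossible, since $\Delta u=2\tr\rho<0$.

\emph{The upper bound in \eqref{bound} can fail.} On $\C$ choose smooth functions
$\psi_j\ge0$, $j\ge1$, supported in $\{|z-3j|<1\}$, with $\psi_j(3j)\ge j$ and
$\int|\Delta\psi_j|\le2^{-j}$. They are obtained by mollifying small multiples of
$(-\log|2z-6j|)_+$. Let $\psi=\sum\psi_j$ and $\rho=\ii\ddbar\psi$. Then
$\|\rho\|$ is integrable, so $k(s)=O(s^{-2})$ and \eqref{decay} holds. For a
solution $u$ obeying the upper bound, both $u$ and the harmonic function $u-\psi$
would be bounded above by a multiple of $\log(2+r)$. Then $u-\psi$ is constant,
and $\psi(3j)\ge j$ contradicts the bound on $u$.
\end{rem}

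\begin{thebibliography}{NT13}

\bibitem[GK]{GK} S. I. Goldberg and S. Kobayashi, \emph{Holomorphic bisectional
curvature}, J. Differential Geom. \textbf{1} (1967), 225--233.

\bibitem[Gr]{Gr} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory},
J. Differential Geom. \textbf{33} (1991), 263--292.

\bibitem[LS]{LS} P. Li and R. Schoen, \emph{$L^p$ and mean value properties of
subharmonic functions on Riemannian manifolds}, Acta Math. \textbf{153} (1984),
279--301.

\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the
Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem[LN]{LN} G. Liu and L. Ni, \emph{Ricci pinching on complete K\"ahler
manifolds}, arXiv:2610.16563.

\bibitem[MSY]{MSY} N. Mok, Y.-T. Siu and S.-T. Yau, \emph{The Poincar\'e-Lelong
equation on complete K\"ahler manifolds}, Compositio Math. \textbf{44} (1981),
183--218.

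\bibitem[NST]{NST} L. Ni, Y. Shi and L.-F. Tam, \emph{Poisson equation,
Poincar\'e-Lelong equation and curvature decay on complete K\"ahler manifolds},
J. Differential Geom. \textbf{57} (2001), 339--388.

\bibitem[NT03]{NT03} L. Ni and L.-F. Tam, \emph{Plurisubharmonic functions and the
structure of complete K\"ahler manifolds with nonnegative curvature},
J. Differential Geom. \textbf{64} (2003), 457--524.

\bibitem[NT13]{NT13} L. Ni and L.-F. Tam, \emph{Poincar\'e-Lelong equation via the
Hodge-Laplace heat equation}, Compositio Math. \textbf{149} (2013), 1856--1870;
arXiv:1109.6102.

\bibitem[SZ]{SZ} P. Souplet and Q. S. Zhang, \emph{Sharp gradient estimate and
Yau's Liouville theorem for the heat equation on noncompact manifolds},
Bull. London Math. Soc. \textbf{38} (2006), 1045--1053.

\end{thebibliography}

\end{document}
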